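# A sharp singular value inequality for superoptimal analytic approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal A\Phi$ be the superoptimal analytic approximant of a matrix or operator function $\Phi$, and let $\Psi=\Phi-\mathcal A\Phi$. We prove that suitable tails of the singular value sequence of the Hankel operator $H_{\Psi^*}$ are weakly majorized by the tails of that of $H_\Phi$. The shift between the tails is given by the thematic indices and is best possible. For $m\times n$ functions and $r=\min(m,n)$, we deduce that the best constant in $\|H_{\Psi^*}\|_{S_p}\le C\|H_\Phi\|_{S_p}$ is $1$ for $p\ge1$ and $r^{1/p-1}$ for $p<1$. For operator functions, superoptimal approximation preserves $S_p$ regularity if and only if $p\ge1$. We also show that for non-analytic rational $\Phi$ of McMillan degree $k$, the largest possible degree of $\mathcal A\Phi$ is exactly $\sum_{l=1}^r(k-l)_+$. This settles for all sizes a problem solved by Peller and Vasyunin for $2\times2$ functions.

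## 1. Introduction

Let $\Phi$ be a bounded function on the unit circle $\mathbb T$ whose values are $m\times n$ matrices or operators on $\ell^2$. Put $r=\min(m,n)$ in the first case and $r=\infty$ in the second. The Hankel and Toeplitz operators on $H^2$ are $H_\Phi f=\mathbb P_-\Phi f$ and $T_\Phi f=\mathbb P_+\Phi f$. The singular values of an operator are $s_j(A)=\inf\{\|A-R\|:\operatorname{rank}R\le j\}$, $j\ge0$.

A *superoptimal approximant* of $\Phi$ is a function $F\in H^\infty$ that lexicographically minimizes the sequence
$$\operatorname*{ess\,sup}_{\zeta\in\mathbb T}s_j\big(\Phi(\zeta)-F(\zeta)\big),\qquad j=0,1,\dots$$
The minimal values $t_0\ge t_1\ge\cdots$ are the *superoptimal singular values*. If $0$ is a superoptimal approximant, $\Phi$ is called *very badly approximable*.

We call $\Phi$ *admissible* if $H_\Phi\ne0$ and either $H_\Phi$ is compact, or $r<\infty$ and the essential norm $\|H_\Phi\|_{\rm e}$ is less than the smallest nonzero $t_j$. An admissible function has a unique superoptimal approximant $\mathcal A\Phi$ [PY1, T, PT2]. We write
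$$\Psi=\Phi-\mathcal A\Phi .$$

The data of the problem, $\mathbb P_-\Phi$, are encoded by $H_\Phi=H_\Psi$. The solution, $\mathbb P_+\Psi=\mathbb P_+\Phi-\mathcal A\Phi$, is encoded up to a constant by $H_{\Psi^*}$. The ranks of these operators are McMillan degrees, their singular values are errors of rational approximation, and their Schatten norms are Besov norms [P2]. So comparing their singular values answers a basic question: how much more complicated can the superoptimal solution be than the data?

### Previous results

- **Scalar and unitary-valued errors.** If $\Psi$ is scalar, or a multiple of a unitary-valued function, then $s_j(H_{\Psi^*})=s_{j+\mu}(H_\Phi)$ with $\mu=\dim\ker T_\Psi$. See Peller and Khrushchev [PK] and [P2, Ch. 4, §4]. The proof needs all the $t_j$ to be equal.
- **Indices.** Peller and Young [PY1] introduced thematic factorizations of $\Psi$ and their indices $k_j$. The sum of the indices belonging to one superoptimal singular value is an invariant [PY2, PT2], and so are the indices of a monotone factorization (Alexeev and Peller [AP]). If $\tilde t$ is the sequence in which each $t_j$ is repeated $k_j$ times, then $\tilde t_j\le s_j(H_\Phi)$ [PY2, PT1].
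- **Heredity.** For a fixed finite size, $\mathcal A$ preserves many function spaces, including Besov classes $B_p^{1/p}$ [PY1, P1], [P2, Ch. 14, §12]. I know of no Schatten norm estimate with $p<\infty$ that is sharp or independent of the size, and of none for operator functions.
- **Degree.** Peller and Vasyunin [PV] call the sharp estimation of $\deg\mathcal A\Phi$ "a very important problem". They solve it for $2\times2$ functions of degree $k\ge2$, where the maximum is $2k-3$. For larger sizes, Limebeer, Halikias and Glover [LHG] obtained upper bounds by state-space methods under additional assumptions. See also [JL], and [KJH], where technical assumptions are removed from the state-space algorithm. I know of no proof of sharpness for $r\ge3$.

### New results

Let $\sigma_1>\sigma_2>\cdots$ be the distinct nonzero numbers among the $t_j$. Let $\mathfrak S^\sigma(\zeta)$ be the spectral subspace of $(\Psi(\zeta)^*\Psi(\zeta))^{1/2}$ for the interval $[\sigma,\infty)$. Put $\nu_0=0$ and
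$$\nu_l=\dim\{f\in\ker T_\Psi:\ f(\zeta)\in\mathfrak S^{\sigma_l}(\zeta)\text{ a.e.}\}.$$
Then $l\le\nu_l<\infty$. For matrix functions, $\nu_l$ is the sum of the thematic indices $k_j$ with $t_j\ge\sigma_l$ (see §2). Let $\tilde t_0\ge\tilde t_1\ge\cdots$ list each $\sigma_l$ exactly $\nu_l-\nu_{l-1}$ times, followed by zeros if this list is finite. For an integer $N\ge0$ put
$$d(N)=\sum_{l\ge1}(N-\nu_l)_+,\qquad d_r(N)=\sum_{l=1}^r(N-l)_+=\begin{cases}N(N-1)/2,&N\le r,\\ rN-r(r+1)/2,&N\ge r.\end{cases}$$
The first sum runs over the levels $\sigma_l$. There are at most $r$ of them, so $d(N)\le d_r(N)$.

For bounded families of nonnegative numbers, write $a\prec b$ (weak majorization) if, for every $L$, the supremum of the sums of $L$ terms of $a$ is at most the same quantity for $b$. The symbol $\sqcup$ denotes union with multiplicities.

**Theorem 1.** *If $\Phi$ is admissible, then for every $N\ge0$,*
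$$\big(s_{d(N)+j}(H_{\Psi^*})\big)_{j\ge0}\ \sqcup\ \big(\tilde t_{N+j}\big)_{j\ge0}\ \prec\ \big(s_{N+j}(H_\Phi)\big)_{j\ge0}.\tag{1}$$
*In particular,*
$$s_{d_r(N)}(H_{\Psi^*})\le s_N(H_\Phi),\qquad \sum_{j\ge d_r(N)}s_j(H_{\Psi^*})\le\sum_{j\ge N}s_j(H_\Phi).\tag{2}$$

For scalar functions the two sides of (1) coincide. Taking one term on the left recovers $\tilde t_N\le s_N(H_\Phi)$. Taking $N=0$ shows that every Ky Fan norm of $H_{\Psi^*}$ is at most that of $H_\Phi$, in any dimension.

**Theorem 2.** *Let $0<p<\infty$.*

*(a) If $p\ge1$ and $H_\Phi\in S_p$, then for matrix and operator functions alike*
$$\|H_{\Psi^*}\|_{S_p}^p+\sum_j\tilde t_j^{\,p}\le\|H_\Phi\|_{S_p}^p .$$

*(b) For $m\times n$ functions, the best constant in $\|H_{\Psi^*}\|_{S_p}\le C\|H_\Phi\|_{S_p}$ is*
$$C=\min(m,n)^{\max(0,\,1/p-1)}.$$

*(c) For operator functions, the implication $H_\Phi\in S_p\Rightarrow H_{\Psi^*}\in S_p$ holds if and only if $p\ge1$.*

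By Peller's theorem [P2, Ch. 6], $\|H_F\|_{S_p}+\|H_{F^*}\|_{S_p}+\|\hat F(0)\|_{S_p}$ is an equivalent (quasi)norm on the Besov space $B_p^{1/p}(S_p)$. For $p\ge1$ we also have $\|\hat\Psi(0)\|_{S_p}^p\le\sum t_j^p\le\sum\tilde t_j^{\,p}$. Hence $\mathcal A$ is bounded in this Besov norm for $p\ge 1$, uniformly in the size and also for operator functions.

**Theorem 3.** *Let $m,n,k\ge1$ and $r=\min(m,n)$. Among rational $m\times n$ functions $\Phi\notin H^\infty$ of McMillan degree $k$ without poles on $\mathbb T$,*
$$\max\deg\mathcal A\Phi=d_r(k).$$
*Moreover, let $k_0,\dots,k_{r-1}$ be any positive integers with sum at most $k$. Then there is a rational very badly approximable $r\times r$ function $\Psi$ with $t_0>\dots>t_{r-1}>0$ and these thematic indices, such that $\operatorname{rank}H_\Psi=k$ and $\operatorname{rank}H_{\Psi^*}=d(k)$.*

For $r=2$ and $k\ge2$ the maximum is the number $2k-3$ of [PV]. For $r\ge k$ it is $k(k-1)/2$, so there is no linear bound independent of the size. The last assertion shows that the shift $d(N)$ in (1) cannot be reduced, even at the cost of a constant factor. In view of [LHG, JL, KJH], I claim no priority for the upper bound on the degree by itself. The new content of Theorem 3 is exactness.

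**Method.** We discard the Hankel structure and keep one density property. This lets us deform the operator of multiplication by $\Psi$ in ways that are impossible within multiplication operators. In §3 we raise its singular values, one level at a time, without changing $H_\Phi$. The tools are the Julia–Halmos dilation, whose counterpart in control theory is all-pass embedding [G], and averaging over unitaries. In §4 we remove $N$ singular values of $H_\Phi$ and restore the density property by a finite rank change of weight. Weights were introduced into this subject by Treil [T].

## 2. Results used

**(F1)** [PY1, T, PT1, PT2]. If $\Phi$ is admissible, then $s_j(\Psi(\zeta))=t_j$ for all $j$ and almost all $\zeta$. In the operator case $t_j\to0$.

**(F2)** (Peller and Treil: [PT3, Theorem 4.1] for matrices, [PT4, Theorem 6.1] for operators.) An admissible function $\Psi$ is very badly approximable if and only if, for each $\sigma>0$, there are finitely many $g_i\in\ker T_\Psi$ with $\mathfrak S^\sigma(\zeta)=\operatorname{span}\{g_i(\zeta)\}$ almost everywhere.

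In particular, adding zero rows or columns preserves very bad approximability. Also $\nu_l\ge\dim\mathfrak S^{\sigma_l}(\zeta)\ge l$. On the space defining $\nu_l$ we have $\|H_\Phi f\|=\|\Psi f\|\ge\sigma_l\|f\|$. Since $\sigma_l>\|H_\Phi\|_{\rm e}$, this gives $\nu_l<\infty$.

**(F3)** [PY1]; see also [AP, §2]. A unitary-valued function $(v\ \ \overline\Theta)$, where $v$ is a column, is *thematic* if $v$ and $\Theta$ are inner and co-outer. Left invertibility in $H^\infty$ implies co-outerness. Suppose a rational $r\times r$ function has a *thematic factorization*
$$\Psi=W_0^*\cdots W_{r-1}^*\operatorname{diag}(t_0u_0,\dots,t_{r-1}u_{r-1})V_{r-1}^*\cdots V_0^* .$$
This means that each $V_j$ and each $W_j^{\rm t}$ is the direct sum of $I_j$ and a thematic function, that $t_0\ge\dots\ge t_{r-1}>0$, and that $u_j$ is unimodular with winding number $-k_j<0$. Then $\Psi$ is very badly approximable. The $k_j$ are the *thematic indices*.

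**(F4)** [PY2, PT2]. For admissible matrix functions, $\nu_l=\sum_{t_j\ge\sigma_l}k_j$.

To see this form of the statement, write $\Psi=W^*(t_0u_0\oplus\Psi_1)V^*$ with $V=(v\ \ \overline\Theta)$. The map $f\mapsto\Theta^{\rm t}f$ sends $\ker T_\Psi$ into $\ker T_{\Psi_1}$, has kernel $v\ker T_{u_0}$, and respects the subspaces $\mathfrak S^\sigma$. It is onto by the lifting argument in [AP, proof of Lemma 4.4], stated explicitly in [C, Lemma 3.2]. Now use induction. In the proofs below, (F4) is needed only for the last assertion of Theorem 3.

For operators we write $A\prec A'$ if $s(A)\prec s(A')$. The Ky Fan sums $\sum_{j<L}s_j(\cdot)$ are unitarily invariant norms on all bounded operators. Those of $A\oplus C$ are computed from $s(A)\sqcup s(C)$. See [GK, Ch. II]. In particular, $A\prec A'$ implies $A\oplus C\prec A'\oplus C$.

## 3. Layered systems and majorization

A *layered system of depth $q$* is a triple $(M,X,Y)$ of the following kind. The operator is
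$$M=\sigma_1U_1\oplus\dots\oplus\sigma_qU_q:\quad K=K_1\oplus\dots\oplus K_q\ \to\ K'=K_1'\oplus\dots\oplus K_q',$$
where $\sigma_1>\dots>\sigma_q>0$ and the $U_l:K_l\to K_l'$ are unitary. Zero summands are allowed. The spaces $X\subset K$ and $Y\subset K'$ are closed subspaces. With $E_l=K_1\oplus\dots\oplus K_l$ and $E_l'=ME_l$, we require for $1\le l\le q$ that
$$M(X\cap E_l)+(Y\cap E_l')\ \text{ is dense in }E_l',\tag{D$_l$}$$
and that $Z_l=\{x\in X\cap E_l:Mx\in Y\}$ has finite dimension $\nu_l$. Put $\nu_0=0$ and
$$H=P_YM|X,\qquad B=P_{Y^\perp}M|X^\perp,\qquad\Lambda=\bigoplus_{l=1}^q\sigma_lI_{\nu_l-\nu_{l-1}}.$$

**Proposition 4.** *For every layered system, $B\oplus\Lambda\prec H$.*

For an operator $h:A\to A'$ and $\rho>0$ with $\rho\ge\|h\|$, put
$$\Delta_\rho=(\rho^2-h^*h)^{1/2},\qquad\Delta_\rho'=(\rho^2-hh^*)^{1/2},$$
$$J_\rho(h)=\begin{pmatrix}h&\Delta_\rho'\\ \Delta_\rho&-h^*\end{pmatrix}:A\oplus A'\to A'\oplus A .$$
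Since $h^*\Delta'_\rho=\Delta_\rho h^*$, the operator $J_\rho(h)$ is $\rho$ times a unitary. The next lemma is a form of the familiar uniqueness of this dilation.

**Lemma 5.** *Let $U$ be a unitary operator between Hilbert spaces and let $\sigma>0$. Let $A$ and $A'$ be closed subspaces of its domain and range such that $UA+A'$ is dense. Put $h=\sigma P_{A'}U|A$ and $A_0=\{x\in A:Ux\in A'\}$. Then there are a Hilbert space $F$ with $\dim F=\dim A_0$ and unitary identifications*
$$A^\perp\oplus F\cong A',\qquad (A')^\perp\oplus F\cong A,$$
*under which $\sigma U\oplus\sigma I_F$ becomes $J_\sigma(h)$.*

*Proof.* Write
$$\sigma U=\begin{pmatrix}h&c\\a&b\end{pmatrix}:A\oplus A^\perp\to A'\oplus(A')^\perp.$$
By hypothesis $a$ has dense range. Also $c$ is injective: if $cx=0$, then $Ux$ is orthogonal to both $A'$ and $UA$.

We have $a^*a=\Delta_\sigma^2$ and $cc^*=(\Delta'_\sigma)^2$. Thus $A_0=\ker\Delta_\sigma$. Put $F=\ker\Delta_\sigma'$. Polar decomposition gives unitary operators
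$$S:A^\perp\to A'\ominus F,\qquad S':(A')^\perp\to A\ominus A_0$$
with $c=\Delta'_\sigma S$ and $S'a=\Delta_\sigma$.

The identity $h^*c+a^*b=0$ becomes $\Delta_\sigma(h^*S+S'b)=0$. Both $h^*S$ and $S'b$ take values in $A\ominus A_0$, so $S'b=-h^*S$. Finally, $-h^*/\sigma$ maps $F$ unitarily onto $A_0$. The required identifications are $S\oplus I_F$ and $S'\oplus(-h^*/\sigma)|F$. ∎

*Proof of Proposition 4.* We use induction on $q$. If $q=1$, Lemma 5 with $A=X$ and $A'=Y$ shows that $B\oplus\Lambda$ equals $-H^*$ up to unitary factors.

Let $q\ge2$, and put $\sigma=\sigma_q$, $\tau=\sigma_{q-1}$, $E=E_{q-1}$, $E'=E'_{q-1}$.

**Step 1: a deformation that fixes $H$.** Let $A$ and $A'$ be the closures of $P_{K_q}X$ and $P_{K_q'}Y$. Projecting (D$_q$) onto $K_q'$ shows that $U_qA+A'$ is dense in $K_q'$. So Lemma 5 applies to $U_q$ and gives $h$, $A_0$ and $F$. The projection $P_{K_q}$ maps $Z_q$ into $A_0$ with kernel $Z_{q-1}$. Hence
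$$\dim F\ge\nu_q-\nu_{q-1}.\tag{3}$$

For $\rho\in\{\sigma,\tau\}$ define
$$M_\rho=(M|E)\oplus J_\rho(h):\quad E\oplus A\oplus A'\to E'\oplus A'\oplus A .$$
Regard $X\subset E\oplus A$ and $Y\subset E'\oplus A'$ as subspaces of the first two summands. The compression of $M_\rho$ to these summands is $(M|E)\oplus h$, the same as that of $M$. Therefore $P_YM_\rho|X=H$.

Put $Q=(E\oplus A)\ominus X$ and $Q'=(E'\oplus A')\ominus Y$. In the new spaces $X^\perp=Q\oplus A'$ and $Y^\perp=Q'\oplus A$, and
$$B_\rho:=P_{Y^\perp}M_\rho|X^\perp=\begin{pmatrix}P_{Q'}M|Q&P_{Q'}\Delta'_\rho\\ \Delta_\rho P_A|Q&-h^*\end{pmatrix}.\tag{4}$$
By Lemma 5, $B_\sigma$ equals $B\oplus\sigma I_F$ up to unitary factors.

**Step 2: $(M_\tau,X,Y)$ is layered of depth $q-1$, with the same $\nu_1,\dots,\nu_{q-1}$.** Its last layer is $K_{q-1}\oplus A\oplus A'$, on which $M_\tau$ is $\tau$ times a unitary. Nothing has changed for $l\le q-2$.

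For $l=q-1$ we must show that $M_\tau X+Y$ is dense in the whole space. Its closure contains $E'$, by the old condition (D$_{q-1}$). So a vector orthogonal to it has the form $(0,a',a)$. Orthogonality to $Y$ gives $a'=0$. Orthogonality to $M_\tau X$ then gives $\Delta_\tau a\perp P_AX$, so $\Delta_\tau a=0$. Since $\|h\|\le\sigma<\tau$, the operator $\Delta_\tau$ is invertible, and $a=0$.

If $x\in X$ and $M_\tau x\in Y$, then the third component $\Delta_\tau P_Ax$ of $M_\tau x$ vanishes. Hence $x\in E$, and $Z_{q-1}$ is unchanged.

Put $\Lambda'=\bigoplus_{l<q}\sigma_lI_{\nu_l-\nu_{l-1}}$. The induction hypothesis gives
$$B_\tau\oplus\Lambda'\prec H.\tag{5}$$

**Step 3: $B_\sigma\prec B_\tau$.** The function
$$\omega(x)=\frac{\sqrt{\sigma^2-x}+i\sqrt{\tau^2-\sigma^2}}{\sqrt{\tau^2-x}},\qquad 0\le x\le\sigma^2,$$
is continuous and unimodular. So $\mathcal U=I_{Q'}\oplus\omega(h^*h)$ and $\mathcal V=I_Q\oplus\omega(hh^*)$ are unitary. We have
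$$\omega(h^*h)h^*=h^*\omega(hh^*),\qquad\operatorname{Re}\omega(x)\,\sqrt{\tau^2-x}=\sqrt{\sigma^2-x}.$$
Comparing the four entries in (4), we obtain
$$B_\sigma=\tfrac12\big(\mathcal UB_\tau\mathcal V^*+\mathcal U^*B_\tau\mathcal V\big).$$
Thus $B_\sigma\prec B_\tau$. Together with (3) and (5), this gives
$$B\oplus\Lambda\prec B_\sigma\oplus\Lambda'\prec B_\tau\oplus\Lambda'\prec H.\qquad∎$$

## 4. The shifted inequality

**Proposition 6.** *Let $(M,X,Y)$ be a layered system with $\dim X=\infty$. Let $N\ge0$ and $d=\sum_{l=1}^q(N-\nu_l)_+$. Then*
$$(s_{d+j}(B))_{j\ge0}\sqcup(s_{N+j}(\Lambda))_{j\ge0}\prec(s_{N+j}(H))_{j\ge0}.$$

*Proof.* Call a bounded linear surjection $\varphi:X\to\mathbb C^N$ *generic* if $\dim\varphi(Z_l)=\min(N,\nu_l)$ for all $l$. Fix a generic $\varphi$ and put $X_0=\ker\varphi$. We first prove
$$(s_{d+j}(B))_j\sqcup(s_{N+j}(\Lambda))_j\prec s(H|X_0).\tag{6}$$

**Step 1: a new weight.** Put $G_0=\{0\}$ and
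$$G_l=\operatorname{clos}\big(M(X_0\cap E_l)+(Y\cap E_l')\big)\subset E_l'.$$
These spaces increase with $l$. The subspace $(X_0\cap E_l)+Z_l$ consists of the $x\in X\cap E_l$ with $\varphi x\in\varphi(Z_l)$. So it has codimension at most $(N-\nu_l)_+$ in $X\cap E_l$. Its image under $M$ lies in $G_l$, because $MZ_l\subset Y\cap E_l'$. By (D$_l$),
$$\dim(E_l'\ominus G_l)\le(N-\nu_l)_+.\tag{7}$$

Define $D=\sum_l\sigma_lP_{G_l\ominus G_{l-1}}$ on $K'$. With $\sigma_{q+1}=0$,
$$MM^*-D^2=\sum_{l=1}^q(\sigma_l^2-\sigma_{l+1}^2)P_{E_l'\ominus G_l}\ge0.\tag{8}$$
Hence $C=M^{-1}D$ is a contraction.

**Step 2: a new system.** The space $G_q$ contains $MX_0$ and $Y$, and $D$ is invertible on $G_q$. Put $\tilde X=(D|G_q)^{-1}MX_0$, so that $C\tilde X=X_0$. We have
$$D(\tilde X\cap G_l)=MX_0\cap G_l=M(X_0\cap E_l),\qquad Y\cap G_l=Y\cap E_l'.$$
By the definition of $G_l$, the triple $(D|G_q,\tilde X,Y)$ is therefore a layered system. Its numbers are
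$$\tilde\nu_l=\dim(Z_l\cap X_0)=(\nu_l-N)_+.$$
Denote its operators by $\tilde H,\tilde B,\tilde\Lambda$. Then $s_j(\tilde\Lambda)=s_{N+j}(\Lambda)$ and $\tilde H=P_YMC|\tilde X=(H|X_0)\,C|\tilde X$. Proposition 4 gives
$$\tilde B\oplus\tilde\Lambda\prec\tilde H\prec H|X_0.\tag{9}$$

**Step 3: comparison of $B$ and $\tilde B$.** Let $Y_0$ consist of the vectors of $K'\ominus Y$ that are orthogonal to all the spaces $E_l'\ominus G_l$. By (7), it has codimension at most $d$ in $K'\ominus Y$. Taking $l=q$ shows that $Y_0\subset G_q\ominus Y$.

For $y\in Y_0$, (8) gives $D^2y=MM^*y$, that is, $CDy=M^*y$. Since $C$ is a contraction and $C\tilde X\subset X$,
$$\|B^*y\|=\operatorname{dist}(M^*y,X)\le\operatorname{dist}(Dy,\tilde X)=\|\tilde B^*y\|.$$
Thus $s_{d+j}(B)\le s_j(B^*|Y_0)\le s_j(\tilde B)$. With (9), this proves (6).

**Step 4: the choice of $\varphi$.** Choose a basis $z_1,z_2,\dots$ of $Z_q$ adapted to the flag $Z_1\subset\dots\subset Z_q$. A surjection $\varphi$ is generic if the first $\min(N,\nu_q)$ vectors $\varphi z_i$ are linearly independent. So every surjection is a norm limit of generic ones. The projection $I-\varphi^*(\varphi\varphi^*)^{-1}\varphi$ onto $\ker\varphi$ is norm continuous in $\varphi$. Hence (6) holds for every closed $X_0$ of codimension $N$ in $X$.

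If $|H|$ has at least $N$ eigenvalues above $\|H\|_{\rm e}$, counted with multiplicity, take $X_0$ orthogonal to the first $N$ eigenvectors. Otherwise take any $X_0$ of codimension $N$ orthogonal to all such eigenvectors. In both cases $s_j(H|X_0)\le s_{N+j}(H)$ for all $j$. ∎

## 5. Proof of Theorem 1 and of the upper bounds

*Proof of Theorem 1.* Let $M$ be multiplication by $\Psi$ between the vector-valued $L^2$ spaces. Then
$$H_\Phi=\mathbb P_-M|H^2,\qquad (H_{\Psi^*})^*=\mathbb P_+M|H^2_-.$$
Put $K_l=\ker(M^*M-\sigma_l^2)$ and $K_l'=MK_l$, and define $E_l,E_l'$ as in §3. By (F1), $E_l$ consists of the $f\in L^2$ with $f(\zeta)\in\mathfrak S^{\sigma_l}(\zeta)$ almost everywhere. Also $\|M|E_l^\perp\|\le\sigma_{l+1}$, where $\sigma_{l+1}=0$ if $\sigma_l$ is the last level.

Fix a level $q$ and put $X=H^2\cap E_q$ and $Y=H^2_-\cap E_q'$. We check that $(M|E_q,X,Y)$ is layered.

Take functions $g_i\in\ker T_\Psi$ spanning $\mathfrak S^{\sigma_l}$, as in (F2). The functions $z^jg_i$, $j\in\mathbb Z$, span a dense subspace of $E_l$. Indeed, if $f\in E_l$ is orthogonal to all of them, then each $\langle f(\zeta),g_i(\zeta)\rangle$ has zero Fourier coefficients, so $f=0$. For $j\ge0$ we have $z^jg_i\in X\cap E_l$. For $j<0$ we have $Mz^jg_i=z^j\Psi g_i\in Y\cap E_l'$. This proves (D$_l$).

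The numbers $\nu_l$ of this system are those of §1. The space $X$ is nonzero and invariant under multiplication by $z$, so it is infinite-dimensional.

Let $H_q,B_q,\Lambda_q$ be the operators of this system. Since $H_q$ is a compression of $H_\Phi$, we have $s_j(H_q)\le s_j(H_\Phi)$. For $f\in H^2_-$ and $g\in H^2$ we have $P_{E_q}f\perp X$ and $P_{E_q'}g\perp Y$, so
$$\langle Mf,g\rangle=\langle B_qP_{E_q}f,P_{E_q'}g\rangle+\langle M(I-P_{E_q})f,g\rangle .$$
Therefore $s_j(H_{\Psi^*})\le s_j(B_q)+\sigma_{q+1}$. Clearly also $\tilde t_j\le s_j(\Lambda_q)+\sigma_{q+1}$, and the shift $d$ in Proposition 6 is at most $d(N)$.

By Proposition 6, the sum of any $L$ terms on the left of (1) is at most
$$\sum_{j<L}s_{N+j}(H_\Phi)+L\sigma_{q+1}.$$
Take $q$ to be the last level, or let $q\to\infty$ if there is none. This proves (1). The inequalities (2) are the cases $L=1$ and $L\to\infty$, since $d(N)\le d_r(N)$. ∎

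*Proof of Theorem 2(a).* Use (1) with $N=0$. Weak majorization implies the corresponding inequality for sums of $p$th powers when $p\ge1$. ∎

*The upper bound in Theorem 2(b) for $p<1$.* Let $H_\Phi\in S_p$ and $\varepsilon>0$. Let $N$ be the number of $j$ with $s_j(H_\Phi)>r\varepsilon$. Since $d_r(N)\le rN$, (2) gives
$$\sum_j\min\big(s_j(H_{\Psi^*}),\varepsilon\big)\le rN\varepsilon+\sum_{j\ge N}s_j(H_\Phi)=\sum_j\min\big(s_j(H_\Phi),r\varepsilon\big).$$
Integrate against $\varepsilon^{p-2}d\varepsilon$, using
$$\int_0^\infty\min(a,\varepsilon)\,\varepsilon^{p-2}d\varepsilon=\frac{a^p}{p(1-p)}.$$
The result is $\|H_{\Psi^*}\|_{S_p}^p\le r^{1-p}\|H_\Phi\|_{S_p}^p$. ∎

*The upper bound in Theorem 3.* Let $k_-=\deg\mathbb P_-\Phi=\operatorname{rank}H_\Phi\ge1$. By (2) with $N=k_-$, we have $\deg\mathbb P_+\Psi=\operatorname{rank}H_{\Psi^*}\le d_r(k_-)$. Since $\mathcal A\Phi=\mathbb P_+\Phi-\mathbb P_+\Psi$,
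$$\deg\mathcal A\Phi\le(k-k_-)+d_r(k_-)\le d_r(k).$$
The last step uses $d_r(N+1)-d_r(N)=\min(N,r)\ge1$ for $N\ge1$. ∎

## 6. Sharpness of the Schatten bounds

*The lower bound in Theorem 2(b).* Fix $0<\delta\le1$, and index rows and columns by $0,\dots,r-1$. Put $t_j=\delta^j$ and $D=\operatorname{diag}(t_j)$. Let $A_j$ be the matrix with entries $1/t_j$ in the positions $(i,j)$, $i>j$, and zeros elsewhere. For small $\varepsilon>0$ and $z\in\mathbb T$ set
$$V_j(z)=\exp\big(\varepsilon(zA_j-\bar zA_j^{\rm t})\big),\qquad u_j(z)=\frac{t_j+\varepsilon\bar z}{t_j+\varepsilon z}.$$
Each $u_j$ is unimodular with winding number $0$.

The function $V_j$ is the conjugate of the real orthogonal matrix $V_j(1)$ by $I_{j+1}\oplus zI$. Hence
$$V_j(z)=I_j\oplus\begin{pmatrix}\alpha&\bar z\beta\\ z\gamma&\Omega\end{pmatrix},$$
where the scalar $\alpha$ is close to $1$ and the matrix $\Omega$ is close to $I$. The second summand is therefore thematic. It remains thematic when $z$ is replaced by $z^\kappa$, $\kappa\ge1$.

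Put $V=V_0\cdots V_{r-1}$ and
$$F_\varepsilon=\overline V\operatorname{diag}(t_ju_j)V^*,\qquad\Psi_{\varepsilon,\kappa}(z)=\bar zF_\varepsilon(z^\kappa).$$
By (F3), $\Psi_{\varepsilon,\kappa}$ is very badly approximable, and its norm is $1$.

With $A=\sum A_j$ we have, uniformly on $\mathbb T$,
$$F_\varepsilon=D+\varepsilon\bar z(AD+DA^{\rm t}+I)-\varepsilon z(DA+A^{\rm t}D+I)+O(\varepsilon^2).$$
The matrix $AD+DA^{\rm t}+I$ has all entries equal to $1$, so its only nonzero singular value is $r$. The matrix $DA+A^{\rm t}D+I$ is $\Gamma_\delta=(\delta^{|i-j|})$. The functions $F_\varepsilon$ are rational of bounded degree, so their Hankel operators have bounded rank. Consequently, as $\varepsilon\to0$,
$$\varepsilon^{-1}\|H_{F_\varepsilon}\|_{S_p}\to r,\qquad\varepsilon^{-1}\|H_{F_\varepsilon^*}\|_{S_p}\to\|\Gamma_\delta\|_{S_p}.\tag{10}$$

We use two elementary facts about an $r\times r$ function $F$ with $\|F\|_\infty\le1$. First, splitting Fourier series by residues modulo $\kappa$ shows that $H_{F(z^\kappa)}$ is a direct sum of $\kappa$ copies of $H_F$. Second, $H_F$ is, up to a unitary factor, the restriction of $H_{\bar zF}$ to $zH^2$, which has codimension $r$. Thus $\|H_{\bar zF}\|_{S_p}^p\le\|H_F\|_{S_p}^p+r$.

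For $\Psi=\Psi_{\varepsilon,\kappa}$ these facts give
$$\|H_\Psi\|_{S_p}^p\le\kappa\|H_{F_\varepsilon}\|_{S_p}^p+r,\qquad\|H_{\Psi^*}\|_{S_p}^p\ge\kappa\|H_{F_\varepsilon^*}\|_{S_p}^p-r.$$
Add zero rows or columns to reach size $m\times n$. Let $\kappa\to\infty$ and then $\varepsilon\to0$. By (10), the best constant is at least $\|\Gamma_\delta\|_{S_p}/r$. This number is $1$ for $\delta=1$ and tends to $r^{1/p-1}$ as $\delta\to0$. ∎

*Proof of Theorem 2(c).* The case $p\ge1$ is part (a). Let $p<1$. Since $r^{1/p-1}\to\infty$, the preceding construction and scaling give very badly approximable rational matrix functions $\Psi_i$ with
$$\|H_{\Psi_i}\|_{S_p}^p=2^{-i},\qquad\|H_{\Psi_i^*}\|_{S_p}\ge1.$$
Then $\|\Psi_i\|_\infty=\|H_{\Psi_i}\|\to0$.

Put $\Psi=\bigoplus_i\Psi_i$. Then $H_\Psi\in S_p$ and $H_{\Psi^*}\notin S_p$. For each $\sigma>0$, only finitely many summands contribute to $\mathfrak S^\sigma$. By (F2), $\Psi$ is very badly approximable, so it is its own superoptimal error. ∎

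## 7. Sharpness of the degree bound

For a rational matrix function $F$ put $F^\sharp(z)=F(1/\bar z)^*$, so that $F^\sharp=F^*$ on $\mathbb T$. We use three standard facts (see [PV, §2.2]):

- The rank of $H_F$ is the sum of the local McMillan degrees of $F$ at its poles in the unit disk $\mathbb D$.
- The local degree at a simple pole is the rank of the residue.
- The local degree is unchanged by factors that are analytic and invertible at the point.

**Proposition 7.** *Let $k_0,\dots,k_{r-1}$ be positive integers with sum at most $k$. There is a rational $r\times r$ function $\Psi$ that has a thematic factorization with these indices and with $t_0>\dots>t_{r-1}>0$, such that:*

1. *$\Psi$ has exactly $k$ poles in $\mathbb D$, all simple and with residues of rank one;*
2. *$\Psi^\sharp$ is analytic at these poles;*
3. *$\operatorname{rank}H_{\Psi^*}\ge\sum_{l=1}^r(k-k_0-\dots-k_{l-1})$.*

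*Proof.* We use induction on $r$. Put $k'=k-k_0$. For $r=1$, divide a Blaschke product with $k'$ zeros by one with $k$ zeros, all these zeros being distinct.

Let $r>1$, and let $\Psi_1$ be the function of size $r-1$ given by the induction hypothesis for $k_1,\dots,k_{r-1}$ and $k'$. Denote its poles in $\mathbb D$ by $\lambda_1,\dots,\lambda_{k'}$. Write its residues as $y_ax_a$, with $y_a$ a column and $x_a$ a row.

**The construction.** Choose distinct points $\mu_1,\dots,\mu_k\in\mathbb D$ that are not poles of $\Psi_1$ or $\Psi_1^\sharp$. Let $u$ be the Blaschke product with zeros $\lambda_a$ divided by the Blaschke product with zeros $\mu_b$. Its winding number is $-k_0$. For a parameter $t>\|\Psi_1\|_\infty$ put
$$\varphi=\sum_a\frac{x_a}{z-\lambda_a},\qquad\psi=\sum_a\frac{y_a}{u'(\lambda_a)(z-\lambda_a)},$$
$$R_1=\begin{pmatrix}1&\varphi\\0&I\end{pmatrix},\qquad R_2=\begin{pmatrix}1&-\psi^{\rm t}/t\\0&I\end{pmatrix}.$$

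Apply rational spectral factorization to the positive definite functions $R_i^*R_i$. It gives rational $G_i$ such that $G_i^{\pm1}$ have no poles in the closed disk and $R_iG_i$ is unitary on $\mathbb T$. On $\mathbb T$ put
$$V_i=(R_iG_i)^*=G_i^{-1}R_i^{-1}.$$
The first column of $V_i$ is the first column of $G_i^{-1}$. The last $r-1$ rows of $V_i^*$ are the last $r-1$ rows of $G_i$. So $V_i=(v\ \ \overline\Theta)$ with $v$ and $\Theta$ analytic and left invertible in $H^\infty$. Thus $V_i$ is thematic.

Define
$$\Psi=\overline{V_2}\begin{pmatrix}tu&0\\0&\Psi_1\end{pmatrix}V_1^*.$$
Inserting the thematic factorization of $\Psi_1$ gives one for $\Psi$, with the required indices and with $t_0=t$.

**The poles of $\Psi$.** Since $\overline{V_2}=G_2^{\rm t}R_2^{\rm t}$ and $V_1^*=R_1G_1$,
$$\Psi=G_2^{\rm t}\begin{pmatrix}tu&tu\varphi\\-u\psi&\Psi_1-u\psi\varphi\end{pmatrix}G_1.$$
At $\lambda_a$ the functions $u\varphi$ and $u\psi$ are analytic. The function $u\psi\varphi$ has a simple pole there with residue $y_ax_a$, which cancels the pole of $\Psi_1$. At each $\mu_b$ the middle matrix has a simple pole with residue of rank one. There are no other poles in $\mathbb D$. This proves 1.

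**The poles of $\Psi^\sharp$.** Using $V_i=G_i^{-1}R_i^{-1}$, we get
$$G_1\Psi^\sharp G_2^{\rm t}=R_1^{-1}\begin{pmatrix}t/u&0\\0&\Psi_1^\sharp\end{pmatrix}(R_2^{\rm t})^{-1}
=\begin{pmatrix}t/u-t^{-1}\varphi\Psi_1^\sharp\psi&-\varphi\Psi_1^\sharp\\ t^{-1}\Psi_1^\sharp\psi&\Psi_1^\sharp\end{pmatrix}.$$
This is analytic at every $\mu_b$, which proves 2.

By property 2 for $\Psi_1$, the poles of $\Psi_1^\sharp$ in $\mathbb D$ differ from the $\lambda_a$. At these poles $R_i^{\pm1}$ and $1/u$ are analytic, so $\Psi^\sharp$ has the same local degree there as $\Psi_1^\sharp$.

At $\lambda_a$, the upper left entry has residue
$$\frac{t}{u'(\lambda_a)}-\frac1t\operatorname{Res}_{\lambda_a}(\varphi\Psi_1^\sharp\psi).$$
The functions $u,\varphi,\psi,\Psi_1$ do not depend on $t$. So for large $t$ all these residues are nonzero, and every $\lambda_a$ is a pole of $\Psi^\sharp$. For such $t$,
$$\operatorname{rank}H_{\Psi^*}\ge k'+\operatorname{rank}H_{\Psi_1^*},$$
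which proves 3. ∎

*End of the proof of Theorem 3.* The function of Proposition 7 is very badly approximable by (F3), and $\operatorname{rank}H_\Psi=k$. By (F4), the sum in property 3 equals $d(k)$. Theorem 1 with $N=k$ gives the reverse inequality. Hence $\operatorname{rank}H_{\Psi^*}=d(k)$, which is the last assertion of the theorem.

For the first assertion, apply Proposition 7 with size $r'=\min(r,k)$ and all indices equal to $1$. Add zero rows and columns to reach size $m\times n$, and put $\Phi=\mathbb P_-\Psi$. Then $\deg\Phi=k$ and $\mathcal A\Phi=-\mathbb P_+\Psi$. Therefore
$$\deg\mathcal A\Phi\ge\sum_{l=1}^{r'}(k-l)=d_r(k).$$
The opposite inequality was proved in §5. ∎

## References

[AP] R. B. Alexeev, V. V. Peller, *Invariance properties of thematic factorizations of matrix functions*, arXiv:math/0101182.

[C] A. A. Condori, *Monotone thematic factorizations of matrix functions*, arXiv:0908.4284.

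[G] K. Glover, *All optimal Hankel-norm approximations of linear multivariable systems and their $L^\infty$-error bounds*, Internat. J. Control 39 (1984).

[GK] I. C. Gohberg, M. G. Krein, *Introduction to the Theory of Linear Nonselfadjoint Operators*, AMS, 1969.

[JL] I. M. Jaimoukha, D. J. N. Limebeer, *A state-space algorithm for the solution of the 2-block superoptimal distance problem*, SIAM J. Control Optim. 31 (1993), 1115–1134.

[KJH] J. Kiskiras, I. M. Jaimoukha, G. D. Halikias, *An explicit state-space solution to the one-block super-optimal distance problem*, Math. Control Signals Systems 25 (2013), 167–196.

[LHG] D. J. N. Limebeer, G. D. Halikias, K. Glover, *State-space algorithm for the computation of superoptimal matrix interpolating functions*, Internat. J. Control 50 (1989).

[P1] V. V. Peller, *Factorization and approximation problems for matrix functions*, J. Amer. Math. Soc. 11 (1998), 751–770.

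[P2] V. V. Peller, *Hankel Operators and Their Applications*, Springer, 2003.

[PK] V. V. Peller, S. V. Khrushchev, *Hankel operators, best approximations and stationary Gaussian processes*, Russian Math. Surveys 37 (1982).

[PT1] V. V. Peller, S. R. Treil, *Superoptimal singular values and indices of infinite matrix functions*, Indiana Univ. Math. J. 44 (1995).

[PT2] V. V. Peller, S. R. Treil, *Approximation by analytic matrix functions: the four block problem*, J. Funct. Anal. 148 (1997).

[PT3] V. V. Peller, S. R. Treil, *Very badly approximable matrix functions*, arXiv:math/0303186.

[PT4] V. V. Peller, S. R. Treil, *Approximation by analytic operator functions. Factorizations and very badly approximable functions*, arXiv:math/0407458.

[PV] V. V. Peller, V. I. Vasyunin, *Analytic approximation of rational matrix functions*, arXiv:math/0607711.

[PY1] V. V. Peller, N. J. Young, *Superoptimal analytic approximations of matrix functions*, J. Funct. Anal. 120 (1994).

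[PY2] V. V. Peller, N. J. Young, *Superoptimal singular values and indices of matrix functions*, Integral Equations Operator Theory 20 (1994).

[T] S. R. Treil, *On superoptimal approximation by analytic and meromorphic matrix-valued functions*, J. Funct. Anal. 131 (1995).
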